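\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\map}{\operatorname{map}}

\title[Projections onto subgroups of simple Lie groups]{Higher homotopy associativity of projections onto subgroups of simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $H$ be a closed connected subgroup of a compact simple Lie group $G$ which becomes a retract of $G$ at a prime $p$, as happens in the Harris decomposition. For every such pair and every prime, we determine the values of $k$ for which the retraction can be chosen to be an $A_k$-map. This closes the gap for $(SO(2n),SO(2n-1))$ in a theorem of Kishimoto and Miyauchi, corrects one case of that theorem, and extends it from the Harris pairs to all pairs with $G$ simple.
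\end{abstract}

\maketitle

\section{Introduction}

After localization at a prime $p$, a compact Lie group is usually a product of smaller spaces, and one would like to know how far such a splitting is from being multiplicative. Stasheff's $A_k$-maps \cite{St} provide a scale, running from H-maps ($k=2$) to loop maps ($k=\infty$). This paper solves the problem for the splittings of a simple Lie group in which one factor is a subgroup.

The classical examples are the \emph{Harris pairs}. Leaving aside $(SU(2),Sp(1))$ and $(SO(4),SO(3))$, they are
\begin{gather*}
(G,H)=(SU(2n+1),SO(2n+1)),\quad(SU(2n),Sp(n)),\quad(SO(2n),SO(2n-1)),\\
(E_6,F_4),\quad(Spin(8),G_2).
\end{gather*}
In each of them $H$ is the identity component of the fixed group of an automorphism $\sigma$, of order $3$ in the last case and of order $2$ in the others. Write $\iota\colon H\to G$ for the inclusion and define $\theta\colon G/H\to G$ by $\theta(gH)=g\sigma(g)^{-1}$. By the work of Harris \cite{Ha1,Ha2}, the product
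\begin{equation}\label{Harris}
  \iota\cdot\theta\colon H\times G/H\to G
\end{equation}
is an equivalence at every prime not dividing the order of $\sigma$. We call the first component of its inverse the \emph{Harris projection}. For any pair $(G,H)$, a \emph{projection} will mean a left homotopy inverse $G_{(p)}\to H_{(p)}$ of $\iota_{(p)}$. A projection gives a decomposition $G\simeq_{(p)}H\times G/H$, and many other pairs have one, such as $(SU(n),SU(m))$ for $p\ge n$.

\begin{question}
  Suppose that $(G,H)$ has a projection at $p$. For which $k$ does it have one that is an $A_k$-map?
\end{question}

Recall that $G$ has type $(n_1,\ldots,n_r)$, where $n_1\le\cdots\le n_r$, if it is rationally the product of the spheres $S^{2n_i-1}$. When $G$ is simple, $h=n_r$ is its Coxeter number. If there is a projection, the type of $H$ is a subsequence of that of $G$. Let $l$ be the largest of the remaining entries.

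The closest earlier work is that of Kishimoto and Miyauchi \cite[Theorem 1.2]{KM}. They stated a necessary and sufficient condition for four of the five Harris families, assuming $p\ge5$ for $(E_6,F_4)$. For $(SO(2n),SO(2n-1))$ they left open the range
\begin{equation}\label{gap}
  2(k-1)(n-1)+2\le p<2(k-1)(n-1)+n.
\end{equation}
When $k=2$, this range is covered by an H-equivalence of Kishimoto and Tsutaya \cite[Theorem 1.5]{KT}. For a general pair, with $p$ odd and $G$ free of $p$-torsion, \cite[Theorems 1.3 and 1.4]{KM} give a sufficient condition, which for simple $G$ reads $p\ge(k-1)h+l$. The related notion of higher homotopy normality was studied by Tsutaya \cite{Ts2}. Our main theorem answers the question for all simple $G$, with no restriction on the prime.

\begin{theorem}\label{main}
  Let $G$ be a compact connected simple Lie group, let $H$ be a closed connected subgroup with $1\ne H\ne G$, and let $p$ be a prime at which $(G,H)$ has a projection. For $k\ge2$ put
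  $$c_k=(k-2)h+2l.$$
  Then the following conditions are equivalent:
  \begin{enumerate}
    \item some projection $G_{(p)}\to H_{(p)}$ is an $A_k$-map;
    \item for some $A_k$-structure on $(G/H)_{(p)}$, the inclusion $\iota$ extends to an $A_k$-equivalence $H_{(p)}\times(G/H)_{(p)}\to G_{(p)}$;
    \item either $p\ge c_k$, or $(p,k)=(5,2)$ and $(G,H)$ is locally isomorphic to $(Spin(7),G_2)$ or $(Spin(8),G_2)$.
  \end{enumerate}
  For a Harris pair and $p$ prime to the order of $\sigma$, they hold if and only if the Harris projection is an $A_k$-map.
\end{theorem}

Up to local isomorphism, the values of $c_k$ are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cc}
  \hline
  $(G,H)$&$(h,l)$&$c_k$\\\hline
  $(SU(2n),Sp(n))$&$(2n,2n-1)$&$2kn-2$\\
  $(SO(2n),SO(2n-1))$&$(2n-2,n)$&$2(k-1)(n-1)+2$\\
  $(E_6,F_4)$&$(12,9)$&$12k-6$\\
  $(Spin(7),G_2),\ (Spin(8),G_2)$&$(6,4)$&$6k-4$\\
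  all other pairs&$(h,h)$&$kh$\\\hline
\end{tabular}
\end{center}

The exception in (3) says that the Harris projection $Spin(8)_{(5)}\to(G_2)_{(5)}$ is an H-map, contrary to \cite[Theorem 1.2]{KM}. (We refer throughout to the arXiv version of that paper.) The argument given there for this case uses a formula for $\mathcal P^1p_2$, while the criterion to which it is applied needs a class whose degree is that of a generator of $H^*(BG_2)$.

By Theorem \ref{main}, the Harris projection of $SO(2n)$ is an $A_k$-map in the whole range \eqref{gap}. For even $n$ the upper end of the range is sharp too, but for other projections. Let $n\ge4$ be even, let $p>2n-1$, and choose a generator $\beta$ of $\pi_{2n-1}(SO(2n-1))_{(p)}\cong\Z_{(p)}$. For $a\in\Z_{(p)}$, let $q_a$ be the projection obtained on replacing $\theta$ by $\theta_a=\theta+a\iota_*\beta$ in \eqref{Harris}.

\begin{theorem}\label{all}
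  For such $n$ and $p$, every projection $SO(2n)_{(p)}\to SO(2n-1)_{(p)}$ which is an H-map is homotopic to some $q_a$. Moreover, for $k\ge2$:
  \begin{enumerate}
    \item if $p$ divides $a$, then $q_a$ is an $A_k$-map if and only if $p\ge2(k-1)(n-1)+2$;
    \item if $a$ is a unit, then $q_a$ is an $A_k$-map if and only if $p\ge2(k-1)(n-1)+n$.
  \end{enumerate}
\end{theorem}

To construct $A_k$-equivalences we follow the scheme of \cite[Section 2]{KM}, which rests on the reduction of projective spaces by Hasui, Kishimoto, and Tsutaya \cite{HKT}. The additional step is to remove the obstructions that are linear in $G/H$ by means of $\sigma$. For the converse we use $\mathcal P^1$ when $p>h$, as in \cite{KM}, with a single argument for all pairs having $l=h$. When $p\le h$ we use integrality of the Chern character, in the spirit of \cite{B} and \cite[Section 7]{HKT}.

Theorem \ref{main} also extends \cite[Corollary 1.5]{KM}, which treats $(SU(2n+1),SO(2n+1))$. See \cite{HKT} for the two notions of $C_k$-space.

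\begin{corollary}\label{Ck}
  In the situation of Theorem \ref{main}, assume $l=h$. Then some projection is an $A_k$-map if and only if $G_{(p)}$ is a Sugawara $C_k$-space, and also if and only if $G_{(p)}$ is a Williams $C_k$-space.
\end{corollary}

If $G$ is not simple, the answer is not determined by the types. For instance, $SU(2)\times SU(3)$ retracts onto its first factor by a homomorphism, whereas an $A_k$-projection onto the standard $SU(2)$ in the second factor requires $p\ge3k$.

\section{Pairs with a projection}

From now on $(G,H)$ and $p$ are as in Theorem \ref{main}. Spaces and topological groups are functorially localized at $p$, and this is omitted from the notation. Let $(m_1,\ldots,m_s)$ be the type of $H$, let $\T$ be the set of its entries, and let $l_1\le\cdots\le l_t=l$ be the remaining entries of the type of $G$. The type of $G$ contains no $1$ and exactly one $2$, so $H$ is simple and $2\in\T$. It contains $h$ exactly once, so $l<h$ if and only if $h\in\T$.

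The classical groups are listed as $SU(n)$, $Sp(n)$, and $Spin(N)$ with $N\ge7$, and $V$ denotes the standard complex representation. Its dimension is $h$ in the first two cases and $h+1$ or $h+2$ in the third. The smallest nontrivial representations of $G_2,F_4,E_6,E_7,E_8$ have dimensions $7,26,27,56,248$, and the Coxeter numbers of these groups are $6,12,12,18,30$.

\begin{lemma}\label{list}
  Up to local isomorphism the following hold.
  \begin{enumerate}
    \item If $G$ is exceptional, then $H=SU(2)$, or $H=G_2$ and $G=F_4,E_6,E_7$, or the pair is the standard $F_4\subset E_6$ or $F_4\subset E_6\subset E_7$.
    \item If $l<h$, then the pair is in the first four rows of the table.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The type of $G$ contains neither $3$ nor $4$, so $H$ is $SU(2)$ or exceptional. Comparing types gives the list of groups. The subalgebras of type $F_4$ in $E_6$ and in $E_7$ are unique up to automorphism by \cite{D}.

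  (2) Here $H$ has Coxeter number $h$ and smaller rank than $G$. If $G$ is exceptional, (1) gives $(E_6,F_4)$. Let $G$ be classical. As $\dim V\le h+2$, the group $H$ is classical or $G_2$. Ranks exclude $H=SU(h)$. For $H=Spin(h+2)$ they force $G=SU(h)$, and then $V$ is too small. For $H=Sp(h/2)$ or $Spin(h+1)$ they force $G=SU(h)$ or $Spin(h+2)$. The only representations available are then the standard ones and the spin representation of $Spin(7)$, and the latter gives the standard subgroup of $Spin(8)$ after triality. For $H=G_2$, the restriction of $V$ is the $7$-dimensional representation, possibly with one trivial summand.
\end{proof}

From the table we read off
\begin{equation}\label{duality}
  l_1+l=h+2\quad\text{if }l<h,\qquad c_k\ge(k-1)h+2\quad\text{in all cases}.
\end{equation}
Whenever condition (3) of Theorem \ref{main} holds, $p$ is prime to the orders of the centers of the universal covers of $G$ and $H$. In that case we may pass freely between locally isomorphic pairs.

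\section{Projective spaces and splittings}

This section constructs the $A_k$-equivalences. Let $P^kX$ be the $k$-th projective space of a connected $A_k$-space $X$, and put
$$\widehat P^k(X_1,\ldots,X_t)=\bigcup_{i_1+\cdots+i_t=k}P^{i_1}X_1\times\cdots\times P^{i_t}X_t.$$
Both are filtered by their lower stages. For a connected topological group $K$, let $\nu_k\colon P^kK\to BK$ be the canonical map, and let $\bar f\colon\Sigma X\to BK$ be the adjoint of $f\colon X\to K$. We use the following known facts.

\begin{itemize}
  \item[(P1)] A map $f\colon X\to K$ is an $A_k$-map if and only if $\bar f$ extends over $P^kX$ (\cite{St,IM}, \cite[Corollary 2.11]{HKT}).
  \item[(P2)] An $A_k$-map $u$ induces a filtered map $P^ku$, and the homotopy inverse of an $A_k$-equivalence is an $A_k$-map \cite{IM}.
  \item[(P3)] There is a filtered map $P^k(X_1\times\cdots\times X_t)\to\widehat P^k(X_1,\ldots,X_t)$ whose first stage is the sum of the suspended projections (\cite[Proposition 3.2]{HKT} and induction on $t$). Hence, by (P1), if $\bar f_1\vee\cdots\vee\bar f_t$ extends over $\widehat P^k(X_1,\ldots,X_t)$, then the product $f_1\cdots f_t\colon X_1\times\cdots\times X_t\to K$ is an $A_k$-map.
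  \item[(P4)] Every based map $P^kK\to BK$ is homotopic to $\nu_k\circ P^ku$ for an $A_k$-map $u\colon K\to K$. If $u$ is a homotopy equivalence, it is invertible up to homotopy of $A_k$-maps \cite[Sections 4--6]{Ts1}.
  \item[(P5)] For $k<p$, the sphere $S^{2n-1}$ is an $A_k$-space with $P^kS^{2n-1}\simeq S^{2n}\cup e^{4n}\cup\cdots\cup e^{2kn}$ \cite[Lemma 4.1]{HKT}.
\end{itemize}

Assume $p\ge c_k$. Then $p>(k-1)h$, so $G$ and $H$ are products of spheres. The $\Z_{(p)}$-module $\Pi(G)=\bigoplus_{i\le h}\pi_{2i-1}(G)$ is free, and the product of the members of any homogeneous basis is an equivalence $\prod_iS^{2n_i-1}\to G$. By \cite[Theorem 13.4]{To},
\begin{equation}\label{pi}
  \pi_{2d-1}(BG)\cong\pi_{2d-2}(G)\cong\bigoplus_{i\,:\,n_i+p-1=d}\Z/p\qquad(d<2p),
\end{equation}
where the $i$-th summand comes from the factor $S^{2n_i-1}$. In particular this group is zero for $d\le p$. The same statements hold for $H$. Put
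$$Y_i=\widehat P^i(S^{2m_1-1},\ldots,S^{2m_s-1}),\qquad Z_i=\widehat P^i(S^{2l_1-1},\ldots,S^{2l_t-1}).$$
By (P5) these have only even cells, $\dim Y_i\le2ih$, and $\dim Z_i\le2il$. Every cell of $Y_i$ outside $Y_{i-1}$ is attached to $Y_{i-1}$. The next lemma is implicit in \cite[Section 2]{KM}.

\begin{lemma}\label{reduction}
  If $p\ge c_k$, there are a filtered map $g\colon P^{k-1}H\to Y_{k-1}$ and a map $f\colon Y_{k-1}\to BH$ with $f\circ g\simeq\nu_{k-1}$.
\end{lemma}

\begin{proof}
  A basis of $\Pi(H)$ gives a map $Y_1\to BH$, which extends to $f\colon Y_{k-1}\to BH$ by \eqref{pi}. By (P3), the corresponding equivalence $\prod_iS^{2m_i-1}\to H$ is an $A_{k-1}$-map. Applying (P2) to its inverse and composing with the map of (P3), we get a filtered map $g_0\colon P^{k-1}H\to Y_{k-1}$ with $f\circ g_0\vert_{\Sigma H}\simeq\nu_1$. By (P4), $f\circ g_0\simeq\nu_{k-1}\circ P^{k-1}u$, where the underlying map of $u$ is homotopic to the identity. Take $g=g_0\circ P^{k-1}u'$, with $u'$ an inverse of $u$ as an $A_{k-1}$-map.
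\end{proof}

As there is a projection, $\iota_*\Pi(H)$ has a graded complement $C$ in $\Pi(G)$. A homogeneous basis $\epsilon_1,\ldots,\epsilon_t$ of $C$ gives an equivalence
\begin{equation}\label{mu}
  \mu=\iota\cdot\epsilon_1\cdots\epsilon_t\colon H\times S^{2l_1-1}\times\cdots\times S^{2l_t-1}\to G,
\end{equation}
which identifies the product of spheres with $G/H$. For a Harris pair, the composite of $G\to G/H$ with $\theta$ induces $1-\sigma_*$ on homotopy groups. So \eqref{Harris} shows that $(1-\sigma_*)\Pi(G)$ is a complement.

\begin{proposition}\label{sufficient}
  Let $p\ge c_k$. Then $\mu$ is an $A_k$-equivalence in each of the following cases:
  \begin{enumerate}
    \item $p\ge(k-1)h+l$;
    \item $(G,H)$ is a Harris pair and $C\subset(1-\sigma_*)\Pi(G)+p\,\Pi(G)$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Take $f,g$ from Lemma \ref{reduction} and put $F=B\iota\circ f$. We first extend $F\vee\bar\epsilon_j$ over $Y_{k-1}\times S^{2l_j}$. This is possible exactly when $\bar\epsilon_j$ is killed by the connecting homomorphism
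  $$\partial\colon\pi_{2l_j}(BG)\to\Gamma_j=\pi_{2l_j-1}(\map_*(Y_{k-1},BG),F)$$
  of the evaluation fibration $\map(Y_{k-1},BG)\to BG$.

  Consider the restriction $\map_*(Y_{k-1},BG)\to\map_*(Y_{k-2},BG)$. Its base has trivial $\pi_{2l_j-1}$ by \eqref{pi}, because $(k-2)h+l_j\le p$. Its fiber is a product of spaces $\Omega^{2d}BG$, one for each cell $e^{2d}$ of $Y_{k-1}$ outside $Y_{k-2}$. So there is a surjection
  \begin{equation}\label{onto}
    \bigoplus_{e^{2d}}\pi_{2(d+l_j)-1}(BG)\to\Gamma_j,\qquad d+l_j\le(k-1)h+l\le p+h-l<2p.
  \end{equation}
  In case (1) it follows that $\Gamma_j=0$.

  In case (2) we may assume $l<h$, since otherwise (1) applies. By \eqref{pi} and \eqref{onto}, $p\Gamma_j=0$. As $B\sigma\circ F=F$, the automorphism $\sigma$ acts on both fibrations, and $\partial$ and \eqref{onto} are equivariant. A sphere $S^{2n_i-1}$ contributing to the source of \eqref{onto} satisfies
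  $$n_i=d+l_j-p+1\le h-l+1<l_1$$
  by \eqref{duality}. Such a sphere comes from $H$, so $\sigma$ acts trivially on $\Gamma_j$. Thus $\partial$ kills the images of both $1-\sigma_*$ and $p$, and $\partial\bar\epsilon_j=0$.

  In both cases the extensions combine to a map $Y_{k-1}\times Z_1\to BG$. Let
  $$X=\bigcup_{j=1}^kY_{k-j}\times Z_j.$$
  A cell of $X$ outside $Y_{k-1}\times Z_1$ lies in $Y_{k-j}\times Z_j$ for some $j\ge2$, so its dimension is even and at most $2c_k\le2p$. By \eqref{pi} our map extends over $X$. Composing with $g\times1$ gives a map $\bigcup_{j\ge1}P^{k-j}H\times Z_j\to BG$ whose restriction to $P^{k-1}H$ is homotopic to $B\iota\circ\nu_{k-1}$. After a homotopy it can be glued to $B\iota\circ\nu_k$. The result is a map $\widehat P^k(H,S^{2l_1-1},\ldots,S^{2l_t-1})\to BG$ extending $\bar\iota\vee\bar\epsilon_1\vee\cdots\vee\bar\epsilon_t$, and (P3) finishes the proof.
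\end{proof}

The exceptional case of Theorem \ref{main} comes from the same use of $\sigma$.

\begin{proposition}\label{five}
  Let $p=5$, $H=G_2$, and $G=Spin(7)$ or $Spin(8)$. Define $\mu$ by \eqref{mu} using a basis of $\pi_7(G)$. Then $\mu$ is an H-equivalence for a suitable multiplication on $G/H$.
\end{proposition}

\begin{proof}
  By \cite[Theorem 13.4]{To}, we have $\pi_{21}(S^7)=0$, and $\pi_{m+i}(S^m)=0$ for $m$ odd, $0<i\le25$, and $i\not\equiv6,7\bmod8$. Since $G_2$ is $5$-locally an $S^3$-bundle over $S^{11}$, we get $\pi_i(G_2)=0$ for $i=6,7,14,21,28$. The quotient $G/H$ is $S=S^7$ or $S=S^7\times S^7$. It follows that $\pi_7(G)\cong\pi_7(S)$, that $\mu\colon H\times S\to G$ is an equivalence, and that $[S\times S,G_2]=0$. Also $[G_2\wedge S^7,S^7]=0$, as the cells of $G_2\wedge S^7$ have dimensions $10,18,21$.

  Let $G=Spin(8)$. Every map $G_2\wedge S^7\to G$ factors through $\iota$, so its class is fixed by $\sigma$. Hence the Samelson product satisfies
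  $$\langle\iota,\sigma_*\epsilon\rangle=\sigma_*\langle\iota,\epsilon\rangle=\langle\iota,\epsilon\rangle\qquad(\epsilon\in\pi_7(G)).$$
  It is additive in $\epsilon$, and $1-\sigma_*$ is surjective on $\pi_7(G)$ by \eqref{Harris}. Therefore $\langle\iota,\epsilon\rangle=0$ for all $\epsilon$. The same holds in $Spin(7)$, which is a retract of $Spin(8)$ as a space.

  Thus $\iota$ and $\mu_S=\mu\vert_S$ commute up to homotopy. Since $[S\times S,G_2]=0$, the map $\mu_S\cdot\mu_S$ is homotopic to $\mu_S\circ m$ for a map $m\colon S\times S\to S$, which is necessarily a multiplication. Then $\mu(g,x)\mu(g',x')\simeq gg'\mu_S(x)\mu_S(x')\simeq\mu(gg',m(x,x'))$.
\end{proof}

\section{Cohomology calculation}

We turn to necessary conditions. A projection which is an $A_k$-map will be called an \emph{$A_k$-projection}. It restricts to an $A_k$-projection on any closed connected subgroup between $H$ and $G$. It also lifts to one between the universal covers: by (P1) it gives a map $P^k\widetilde G\to BH$, and this lifts to $B\widetilde H$ because $P^k\widetilde G$ is $3$-connected. So in this section and the next, $G$ and $H$ are simply connected, and $\iota$ is allowed to have a finite kernel.

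A class of degree $2j$ is said to have \emph{weight} $j$. We write $D$ for the augmentation ideal of the cohomology of a classifying space. Put $A_G=H^*(BG;\Q)/D^{k+1}$, and let $L_G\subset A_G$ be the image of the localized representation ring $R(G)\otimes\Z_{(p)}$ under the Chern character. The next lemma rests on a known splitting of the cohomology and K-theory of projective spaces (cf. \cite{I} and \cite[Section 4]{KM}), whose proof we include.

\begin{lemma}\label{phi}
  An $A_k$-projection $q$ gives rise to graded algebra homomorphisms
  \begin{enumerate}
    \item $\phi\colon H^*(BH;\F_p)\to H^*(BG;\F_p)/D^{k+1}$ commuting with $\mathcal P^1$, if $p>h$;
    \item $\phi\colon A_H\to A_G$ with $\phi(L_H)\subset L_G$, for every $p$.
  \end{enumerate}
  On indecomposables $\phi$ agrees with $q^*$ under the cohomology suspension. In particular $\iota^*\circ\phi$ is the identity there.
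\end{lemma}

\begin{proof}
  Let $E^*$ be rational cohomology, $p$-local K-theory, or, if $p>h$, mod $p$ cohomology. Then $E^*(G)$ is the exterior algebra on a free module $P$ of primitive elements, all of which are suspensions of classes on $BG$. For K-theory this is Hodgkin's theorem \cite{Ho}, and the classes come from the fundamental representations.

  The $E_1$-term of the spectral sequence of the filtered space $P^kG$ is the reduced cobar complex of $\Lambda P$, cut off above filtration $k$. Its differential preserves the total word length in $P$. The full cobar complex has cohomology $\mathrm{Sym}^iP$ in filtration $i$, concentrated in word length $i$. Hence $E_2^i=\mathrm{Sym}^iP$ for $i<k$, and $E_2^k=\mathrm{Sym}^kP\oplus J$, where $J$ is the part of word length greater than $k$. The symmetric powers are represented by products of classes from $BG$, so $E_2=E_\infty$. Thus $E^*(P^kG)$ is the direct sum of $J$ and the truncated polynomial algebra on those classes.

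  Since $J$ lies in the top filtration, it is annihilated by $\widetilde E^*(P^kG)$ and is an ideal. The operation $\mathcal P^1$ and the Chern character preserve primitive elements, hence word length in $\widetilde E^*(\Sigma^kG^{\wedge k})$, hence $J$. Now extend $\bar q$ to $P^kG\to BH$ by (P1), and let $\phi$ be the induced map followed by reduction modulo $J$.
\end{proof}

In the rest of this section $p>h$, and coefficients are in $\F_p$ unless stated otherwise. Suppose there is an $A_k$-projection. Lift the images under $\phi$ of the generators of $H^*(BH)$ to classes $y_i$, and complete them in any way to a system of generators. Then
\begin{equation}\label{closed}
  H^*(BG)=\F_p[y_1,\ldots,y_s,z_1,\ldots,z_t],\qquad\mathcal P^1y_i\in\F_p[y_1,\ldots,y_s]+D^{k+1},
\end{equation}
where $y_i$ has weight $m_i$ and $z_j$ has weight $l_j$. The class $y_1$ spans $H^4(BG)$, and we put $f=\mathcal P^1y_1$. The \emph{length} of a monomial is its number of factors. Coordinates on a maximal torus are denoted by $t_i$.

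\begin{proposition}\label{top}
  If $l=h$ and $h<p<kh$, there is no $A_k$-projection.
\end{proposition}

\begin{proof}
  Write $y_1=\sum_{i,j=1}^rb_{ij}t_it_j$ with $(b_{ij})$ symmetric. Up to a unit this is the basic invariant quadratic form, whose discriminant has no prime factor greater than $h$. So $(b_{ij})$ is invertible. We have $f=2\sum b_{ij}t_it_j^p$ and $\partial f/\partial t_i=2\sum_jb_{ij}t_j^p$. Therefore the differential of $f$ vanishes only at the origin of $\overline{\F}_p^{\,r}$.

  The $r-1$ generators other than $z_t$ have a common zero $v\ne0$. By the chain rule, $\partial f/\partial x$ is nonzero at $v$ for some generator $x$. Hence a monomial $z_t^ax$ occurs in $f$. Its weight is $p+1$, the weight of $z_t$ is $h$, and $h<p+1\le kh$. So $1\le a\le k-1$. This monomial involves $z_t$ and has length at most $k$, which contradicts \eqref{closed}.
\end{proof}

For the classical pairs with $l<h$ we use the derivation $\partial=\partial/\partial z_t$. It lowers weight by $l$, and \eqref{closed} gives
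\begin{equation}\label{derivative}
  \partial f\in D^k.
\end{equation}
Let $e_i,\rho_i,\gamma_i$ be the elementary, power sum, and complete symmetric polynomials. We recall that
\begin{equation}\label{Newton}
  \frac{\partial\rho_N}{\partial e_i}=\pm N\gamma_{N-i},\qquad
  \gamma_m=\sum_{a_1+2a_2+\cdots=m}\pm\frac{(a_1+a_2+\cdots)!}{a_1!\,a_2!\cdots}\,e_1^{a_1}e_2^{a_2}\cdots.
\end{equation}
For $m<p$, all the coefficients in the second formula are nonzero mod $p$.

\begin{proposition}\label{classical}
  If $G$ is classical, $l<h$, and $h<p<c_k$, there is no $A_k$-projection.
\end{proposition}

\begin{proof}
  We go through Lemma \ref{list}, and in each case contradict \eqref{derivative}.

  For $(SU(2n),Sp(n))$, we have $f=\rho_{p+1}(t)$ up to a unit. There are no classes of weight $1$, so $\partial$ is a unit multiple of $\partial/\partial e_{2n-1}$. Thus $\partial f$ is a unit multiple of $\gamma_m$ with $e_1=0$, where $m=p+2-2n$. Since $3\le m<2n(k-1)$, the number $m$ is a sum of at most $k-1$ integers between $2$ and $2n$. As $m<p$, we get $\partial f\notin D^k$.

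  For the spin groups, $f=\rho_N(t^2)$ up to a unit, where $N=(p+1)/2$, and $e_i(t^2)$ is the Pontrjagin class $p_i$. For $(Spin(7),G_2)$ we have $\partial p_1=0$, $\partial p_2\in\F_p^\times$, and $\partial p_3\in(p_1)$. So $\partial f$ is a unit multiple of $\gamma_{N-2}$ modulo $p_1$. Since $2\le N-2\le3k-4$, the number $N-2$ is a sum of at most $k-1$ terms equal to $2$ or $3$. Hence $\partial f\notin D^k$. The pair $(Spin(8),G_2)$ follows by restriction to $Spin(7)$.

  For $(Spin(2n),Spin(2n-1))$ take $z_t$ to be the Euler class $e$, so that $p_n=e^2$. Up to a unit,
  \begin{equation}\label{Euler}
    \partial f=2e\,\gamma_{N-n}+\sum_{n/2\le i<n}\pm(\partial p_i)\gamma_{N-i}.
  \end{equation}
  Each $\partial p_i$ has weight less than $n$, so it does not involve $e$. The first term is therefore the part of $\partial f$ that is odd in $e$. Since $0\le N-n\le(k-2)(n-1)$, the polynomial $\gamma_{N-n}$ contains a monomial of length at most $k-2$ in $p_1,\ldots,p_{n-1}$. Again $\partial f\notin D^k$.
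\end{proof}

It remains to treat $(E_6,F_4)$. The type of $E_6$ is $(2,5,6,8,9,12)$. Let $N_m\in H^{2m}(BE_6)$ be the $m$-th power sum of the Chern roots of the $27$-dimensional representation $V$. Put $\lambda_\pm=3\pm2\sqrt3$, and define integers
$$U_j=\frac{\lambda_+^j-\lambda_-^j}{4\sqrt3},\qquad W_j=\lambda_+^j+\lambda_-^j.$$
For $j=1,2,4$ the pairs $(U_j,W_j)$ are $(1,6)$, $(6,42)$, $(252,1746)$.

\begin{lemma}\label{chi}
  Let $\mathbb K=\mathbb C$, or $\mathbb K=\overline{\F}_p$ with $p\ge13$. There is an ungraded algebra homomorphism $\chi\colon H^*(BE_6;\mathbb K)\to\mathbb K[\delta]/(\delta^3)$ which vanishes in weights $2,5,6,8$, sends weight $9$ into $(\delta)$, and satisfies
  $$\chi(N_9)=4536\,\delta,\qquad\chi(N_m)=6m\bigl((m-1)W_j-30U_j\bigr)\delta^2$$
  whenever $m=4j+2\equiv6\bmod12$.
\end{lemma}

\begin{proof}
  Restrict to the subgroup $Spin(8)\cdot T^2$ of maximal rank. Let $V_0,V_1,V_2$ be the vector and half-spin representations of $Spin(8)$. There are coordinates $w_0,w_1,w_2$ on $T^2$, with sum zero, such that the Chern roots of $V$ are $-2w_i$ and $x+w_i$, where $i=0,1,2$ and $x$ runs over the Chern roots of $V_i$. An element of $F_4\subset E_6$ permutes the pairs $(V_i,w_i)$ cyclically. Modulo $p_1$ we have $p_3(V_i)=p_3$, and $p_2(V_1),p_2(V_2)$ are $-\frac12p_2\pm3e$. So, with $\omega$ a primitive cube root of unity, we may define $\chi$ by
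  $$p_1\mapsto0,\qquad p_2(V_i)\mapsto-6\omega^i,\qquad p_3\mapsto-60\delta^2,\qquad w_i\mapsto\omega^i\delta.$$
  Then $\chi(e^2)=-3$, and classes of odd weight are sent into $(\delta)$. Composing $\chi$ with the cyclic permutation multiplies it by $\omega^m$ in weight $m$. Hence $\chi$ kills $H^{2m}(BE_6)$ if $3\nmid m$, and if $3\mid m$ the three values of $i$ contribute equally to $\chi(N_m)$.

  The polynomial $\prod_i(X-t_i^2)$ is sent to $(X^2-\lambda_+)(X^2-\lambda_-)+60\delta^2X$. By \eqref{Newton}, the power sums of the $t_i^2$ satisfy $\chi(\rho_{2j})=2W_j$ and $\chi(\rho_{2j+1})=-60(2j+1)U_j\delta^2$. The stated formulas now follow from
  $$\chi(N_9)=54\chi(\rho_4)\delta,\qquad\chi(N_m)=6\Bigl(\chi(\rho_{2j+1})+\binom m2\chi(\rho_{2j})\delta^2\Bigr).$$
  In particular $\chi(N_6)=0$. The class $N_6$ is indecomposable, as its restriction to $Spin(8)$ is $18p_3$ modulo $p_1$. So $\chi$ vanishes in weight $6$.
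\end{proof}

\begin{proposition}\label{E6}
  If $13\le p<12k-6$, then $(E_6,F_4)$ has no $A_k$-projection.
\end{proposition}

\begin{proof}
  In \eqref{closed}, the classes $y_1,\ldots,y_4$ have weights $2,6,8,12$, and $z_1,z_2$ have weights $5,9$. Choose $d\in\{2,6,8,12\}$ so that $m=p+d-1$ has the form $12a+6$. Then $1\le a\le k-1$. For weight reasons, $N_d$ is a polynomial in the $y_i$ plus a multiple of $y_1z_1^2$. Hence
  $$d\,N_m=\mathcal P^1N_d\in\F_p[y_1,\ldots,y_4]+(z_1)+D^{k+1}.$$
  So the monomial $y_4^{a-1}z_2^2$, of length $a+1\le k$, does not occur in $N_m$. Every other monomial of weight $m$ is killed by $\chi$. Thus $\chi(N_m)=0$, and Lemma \ref{chi} gives $(d-2)W_j=30U_j$ in $\F_p$, where $m=4j+2$.

  Put $\tau=(\lambda_+/\lambda_-)^j\in\overline{\F}_p$ and $u=\tau+\tau^{-1}$. The last equation reads $4\sqrt3(d-2)(\tau+1)=30(\tau-1)$. Squaring and dividing by $12\tau$, we find that
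  $$R=4(d-2)^2(u+2)-75(u-2)$$
  vanishes. Now $\lambda_+/\lambda_-=-\eta^2$ with $\eta=2+\sqrt3$, so $\tau^2=\eta^{p+d-3}$. Also $\eta^p=\eta$ if $p\equiv\pm1\bmod12$, and $\eta^p=\eta^{-1}$ otherwise. This leaves the following possibilities.
  $$\begin{array}{c|cccc}
    \hline
    p\bmod12&d&\tau^2&u&R\\\hline
    5&2&\eta^{-2}&\pm4&-150,\ 450\\
    1&6&\eta^4&\pm14&124,\ 432\\
    11&8&\eta^6&\pm52&4026,\ -3150\\
    7&12&\eta^8&\pm194&64000,\ -62100\\\hline
  \end{array}$$
  The only prime factors $\ge13$ in the last column are $31$, $61$, and $23$, in the second, third, and fourth rows respectively. None of them lies in the congruence class of its row. So $R\ne0$, a contradiction.
\end{proof}

\section{Chern character calculation}

This section applies Lemma \ref{phi} (2) at small primes, with $k=2$ except in Lemma \ref{G2}. Virtual representations are identified with their Chern characters, and $\widetilde W=W-\dim W$. Let $I$ be the augmentation ideal of $L_G$ and let $Q=D/D^2$. The reduced fundamental representations generate $L_G$ and form a basis of $Q$. Hence $L_G\cap D^2=I^2$, and $I/I^2$ is a lattice in $Q$.

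Suppose there is an $A_2$-projection. Then $\phi\circ\iota^*$ preserves $L_G$ and induces a graded idempotent on $Q$. This idempotent is zero in weights outside $\T$, and is the identity in those weights of $\T$ that are not repeated in the type of $G$.

Let $G$ be classical, and put $\xi=\phi(\iota^*\widetilde V)\in I$. Let $\mathcal W$ be the set of integers in $[2,h]$ if $G=SU(h)$, and of even integers in $[2,h]$ otherwise. The classes $v_j=\ch_jV$ for $j\in\mathcal W$, together with $e$ if $G=Spin(2n)$, form a basis of $Q$. For $\eta\in I$ let $\kappa_j(\eta)$ be the coefficient of $v_j$ in the class of $\eta$. We write $B_j$ for the Bernoulli numbers, so that $B_2=\frac16$.

\begin{lemma}\label{congruence}
  Suppose that $G$ is classical and that there is an $A_2$-projection.
  \begin{enumerate}
    \item Let $p$ be odd or $G=SU(n),Sp(n)$. Then each $\kappa_j$ takes values in $\Z_{(p)}$. If $j,j'\in\mathcal W$ are congruent modulo $p-1$, and $j$ lies in $\T$ and is not repeated in the type of $G$, then $j'\in\T$.
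    \item Let $p=2$ and $G=Spin(N)$. Then $h\in\T$ if $N\ge11$, and $6\in\T$ if $7\le N\le10$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Newton's identity gives $\psi^m\widetilde V\equiv(-1)^{m-1}m\lambda^m\widetilde V\bmod I^2$, so $\kappa_j(\lambda^m\widetilde V)=(-1)^{m-1}m^{j-1}$. On the span of these elements, the $\kappa_j$ are therefore integral, and $\kappa_j\equiv\kappa_{j'}\bmod p$ whenever $j\equiv j'\bmod p-1$.

  (1) These elements span $I/I^2$, once $\Delta^+-\Delta^-$ is added for $Spin(2n)$. For spin groups this holds because the square of the full spin representation is a sum of exterior powers of $V$, and its dimension is prime to $p$. The class of $\Delta^+-\Delta^-$ is $e$, so the integrality and the congruence hold on all of $I$. Now $\kappa_j(\xi)=1$, whence $\kappa_{j'}(\xi)\ne0$ and $j'\in\T$.

  (2) Write $h=2n$. Expanding $\log\cosh(t/2)$ shows that a spin or half-spin representation $\Delta$ has
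  $$\kappa_j(\widetilde\Delta)=2^{n-1}(2^j-1)B_j/j,$$
  and $2B_j$ is a $2$-local unit. For $n\ge5$ both $\kappa_2(\widetilde\Delta)$ and $\kappa_h(\widetilde\Delta)$ are even, so $\kappa_2\equiv\kappa_h\bmod2$ on $I$. For $n=3,4$ we have $\kappa_2(\widetilde\Delta)=\kappa_6(\widetilde\Delta)=2^{n-3}$, so $\kappa_2\equiv\kappa_6\bmod2$ on $I$. Apply this to $\xi$ as before.
\end{proof}

The number that appears at the end of the next proof is familiar from Bott's calculation of Samelson products \cite{B}.

\begin{lemma}\label{SU}
  If $G=SU(n)$ and $p\le n$, there is no $A_2$-projection.
\end{lemma}

\begin{proof}
  Suppose there is one, and let $\T'=\T+(p-1)\Z$. By Lemma \ref{congruence}, $\T'\cap[2,n]=\T$. So $\T'$ is a nonempty proper union of congruence classes modulo $p-1$, and in particular $p$ is odd. The interval $[n-p+2,n]$ meets every class. It therefore contains an integer $i\notin\T'$ with $i+1\in\T'$. Then $i+p\in\T'$ and $i+p>n$.

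  The element $\xi'=\sum_{j\in\T'}\ch_j\widetilde V$ lies in $L_G$. This is Adams' splitting \cite{A2}: by continuity $L_G\otimes\Z_p$ is stable under $\psi^\omega$ for the $(p-1)$-th roots of unity $\omega\in\Z_p$, and one averages over them. As $\xi$ and $\xi'$ have the same class in $Q$, their difference lies in $I^2$. It is thus a quadratic form in $v_2,\ldots,v_n$ over $\Z_{(p)}$.

  Consider the coefficient of $v_iv_p$. The weight $i+p$ part of $\xi$ is the image under $\phi$ of a decomposable class, so it is a quadratic form in the $v_j$ with $j\in\T$. Hence the coefficient in $\xi$ is zero. By Newton's identities the coefficient in $\xi'$ is
  $$\frac{(i-1)!\,(p-1)!}{(i+p-1)!}=\frac{(p-1)!}{i(i+1)\cdots(i+p-1)},$$
  or half of this if $i=p$. This is not in $\Z_{(p)}$, a contradiction.
\end{proof}

\begin{lemma}\label{minimal}
  There is no $A_2$-projection in the following cases:
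  \begin{enumerate}
    \item $(Spin(7),G_2)$ with $p=2$;
    \item $(E_6,F_4)$ with $p=3,5,7,11$;
    \item $(Spin(2n),Spin(2n-1))$ with $n\ge4$ and $3\le p<2n$, or with $(n,p)=(4,2)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Suppose there is one. Let $\zeta_1,\ldots,\zeta_t\in I$ span the kernel of $\iota^*$ on $I/I^2$. Together with $\phi(L_H)$ they generate $L_G$. So if an algebra homomorphism $\varpi$ on $A_G$ kills the images under $\phi$ of the generators of $A_H$, then
  \begin{equation}\label{test}
    \varpi(L_G)=\Z_{(p)}[\varpi(\zeta_1),\ldots,\varpi(\zeta_t)].
  \end{equation}

  (1) Since $\Delta$ and $V+1$ agree on $G_2$, we may take $\zeta_1=\widetilde V-\widetilde\Delta$. Define $\varpi\colon A_G\to\Q[u^4]/(u^{12})$ by $(t_1,t_2,t_3)\mapsto(u,\sqrt{-1}\,u,0)$. It vanishes in weights $2$ and $6$, and
  $$\varpi(\widetilde V)=\frac{4u^4}{4!}+\frac{4u^8}{8!},\qquad\varpi(\widetilde\Delta)=-\frac{2u^4}{4!}+\frac{u^8}{2\cdot8!}.$$
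  Hence $\varpi(\widetilde V+2\widetilde\Delta)=\varpi(\zeta_1)^2/504$, contradicting \eqref{test}.

  (2) By Lemma \ref{chi} with $\mathbb K=\mathbb C$, the class $N_9$ is indecomposable, and modulo the other five generators
  $$N_{18}\equiv\frac{108\cdot22122}{4536^2}N_9^2=\frac{1229}{10584}N_9^2.$$
  Let $\varpi\colon A_G\to\Q[z]/(z^3)$ be the quotient by those five generators, with $z=\ch_9V$. As $\binom{18}9=48620$,
  $$\varpi(\widetilde V)=z+\frac{1229}{10584\cdot48620}z^2.$$
  The last coefficient is not integral at $3,5,7$, or $11$. The kernel of $\iota^*$ on $Q$ is the part of odd weight. Replacing $\zeta_i$ by $(\zeta_i-\bar\zeta_i)/2$, where the bar is complex conjugation, we may assume that $\varpi(\zeta_i)$ is a rational multiple of $z$. The multiple is in $\Z_{(p)}$, because $R(E_6)$ is generated by the exterior powers of $V$ and $\bar V$ and by the self-conjugate adjoint representation. Then \eqref{test} gives $\varpi(\widetilde V)\in\Z_{(p)}[z]$, a contradiction.

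  (3) Here we may take $\zeta_1=\zeta=\Delta^+-\Delta^-=\prod_i2\sinh(t_i/2)$. If $n$ is odd, let $\varpi$ be the quotient by $p_1,\ldots,p_{n-1}$. It vanishes in the weights of $\T$, and $\varpi(\zeta)=e$, $\varpi(\widetilde V)=e^2/(2n-1)!$. This contradicts \eqref{test}.

  If $n$ is even, pass to the quotient $\Q[v,e]/(v,e)^3$ of $A_G$ by the $p_i$ with $i<n$ and $i\ne n/2$, where $v=v_n$. Put $b=(n-1)!^2/2$. In this quotient,
  $$\widetilde V=v+\frac{bv^2-e^2}{(2n-1)!},\qquad\zeta=e+\frac{B_n}{2n}ve.$$
  For weight reasons, $\phi$ sends each generator $p_i$ with $i\ne n/2$ to zero here, and it sends $\iota^*v$ to $v+\alpha e$ for some $\alpha\in\Q$. So $\xi$ becomes $v+\alpha e+b(v+\alpha e)^2/(2n-1)!$. The class of $\xi-\widetilde V$ in $Q$ is $\alpha e$, and $\zeta$ is part of a basis of $I/I^2$. Therefore $\alpha\in\Z_{(p)}$ and $\xi-\widetilde V-\alpha\zeta\in I^2$. The image of this element is
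  \begin{equation}\label{two}
    \frac{b\alpha^2+1}{(2n-1)!}\,e^2+\alpha\Bigl(\frac{2b}{(2n-1)!}-\frac{B_n}{2n}\Bigr)ve.
  \end{equation}

  If $(n,p)=(4,2)$, the linear parts of elements of $I$ have coefficients in $\frac12\Z_{(2)}$, so the coefficients of \eqref{two} lie in $\frac14\Z_{(2)}$. But the first is $(18\alpha^2+1)/5040$, with odd numerator and denominator divisible by $16$.

  If $p$ is odd, both coefficients lie in $\Z_{(p)}$. The first shows that $\alpha$ and $b$ are units, so $p\ge n+1$. Then $2b/(2n-1)!\notin\Z_{(p)}$, and the second shows that $B_n\notin\Z_{(p)}$. By the von Staudt--Clausen theorem, $p=n+1$ and $pB_n/2n\equiv\frac12\bmod p$. By Wilson's theorem, $2bp/(2n-1)!\equiv2\bmod p$. Hence $2\equiv\frac12\bmod p$, which is false since $p\ge5$.
\end{proof}

The last calculation shows that Proposition \ref{five} cannot be improved.

\begin{lemma}\label{G2}
  Let $p=5$. The standard pair $(Spin(9),G_2)$ has no $A_2$-projection, and $(Spin(7),G_2)$ has no $A_3$-projection.
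\end{lemma}

\begin{proof}
  Let $G=Spin(2n+1)$ with $(n,k)=(4,2)$ or $(3,3)$, and suppose there is an $A_k$-projection. Introduce new variables $x_i$ by
  $$t_i=x_i+x_i^5/5+x_i^{25}/25+\cdots,$$
  and put $X_j=\sum_ix_i^j$ and $T_j=\sum_it_i^j$. The integrality of the Artin--Hasse exponential gives $\Z_{(5)}[[2\cosh t_i-2]]=\Z_{(5)}[[x_i^2]]$. So $L_G$ is the image of the ring of symmetric power series in the $x_i^2$ over $\Z_{(5)}$. As $n<5$, it is the truncated polynomial algebra on $X_2,X_4,\ldots,X_{2n}$.

  The image of $\phi$ is generated by $T_2$ and $Y=T_6+cT_2T_4$ for some $c\in\Q$. The elements $Y$ and $Y'=T_2-\frac25Y$ have the same classes in $Q$ as $X_6$ and $X_2$. They therefore agree with $\phi(\iota^*X_6),\phi(\iota^*X_2)\in L_G$ modulo $(T_2,Y)^2$. All terms of $T_2$ and $Y$ have degree $2$ modulo $4$ in the $x_i$, so $(T_2,Y)^2\subset(X_2,X_6^2)$. Thus, modulo $(X_2,X_6^2)$, both $Y$ and $Y'$ have coefficients in $\Z_{(5)}$.

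  We compute in $A_G/(X_2,X_6^2)$, where all terms of degree at least $18$ in the $x_i$ vanish. Newton's identities give
  $$X_{10}=\tfrac56X_4X_6,\qquad X_{14}=\tfrac7{12}X_6X_8+\tfrac7{24}X_4^2X_6,$$
  and $X_8=\frac12X_4^2$ if $n=3$. From $T_2=\frac25X_6+\frac1{25}X_{10}$, $T_4=X_4+\frac45X_8+\cdots$, and $T_6=X_6+\frac65X_{10}+\frac35X_{14}$ we obtain
  $$Y=X_6+\Bigl(1+\frac{2c}5\Bigr)X_4X_6+\Bigl(\frac7{20}+\frac{8c}{25}\Bigr)X_6X_8+\Bigl(\frac7{40}+\frac c{30}\Bigr)X_4^2X_6.$$
  The coefficient of $X_4X_6$ in $Y'$ is $-\frac{11}{30}-\frac{4c}{25}$, which forces $c\in5+25\Z_{(5)}$. If $n=4$, the coefficient of $X_6X_8$ in $Y$ is then $\frac{39}{20}$ modulo $\Z_{(5)}$. If $n=3$, the coefficient of $X_4^2X_6$ in $Y$ is $\frac7{20}+\frac{4c}{25}+\frac c{30}$, which is $\frac{23}{20}$ modulo $\Z_{(5)}$. Both are contradictions.
\end{proof}

\section{Proof of the main theorem}

We first combine the results for small primes.

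\begin{proposition}\label{small}
  If $p\le h$ and there is an $A_k$-projection with $k\ge2$, then $(p,k)=(5,2)$ and $(G,H)$ is locally isomorphic to $(Spin(7),G_2)$ or $(Spin(8),G_2)$.
\end{proposition}

\begin{proof}
  Pass to universal covers and let $q$ be the $A_k$-projection. By Lemma \ref{SU}, $G\ne SU(n)$.

  \emph{Case 1: $G=Sp(n)$ or $Spin(N)$, and $p$ is odd.} Since $h$ is even, $p+1\le h$. By Lemma \ref{congruence}, $\T$ contains every $j\in[2,h]$ with $j\equiv2\bmod p-1$. Hence
  $$m_s\ge p+1,\qquad h\le m_s+p-2\le2m_s-3.$$

  Suppose $H$ is classical, so that $\T$ contains all even numbers in $[2,m_s]$. Let $j\in[2,p-1]$ be the even number congruent to $h$ modulo $p-1$. If $j$ were repeated in the type of $G$, then $G=Spin(2j)$ and $j\equiv h=2j-2$, giving the impossible value $j=2$. So Lemma \ref{congruence} yields $h\in\T$. By Lemma \ref{list} the pair is $(Spin(2n),Spin(2n-1))$, which Lemma \ref{minimal} excludes.

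  Thus $H$ is exceptional. As $\dim V\le h+2\le2m_s-1$, we have $H=G_2$. Then $p+1\in\T$ gives $p=5$, and $h\le8$. The restriction of $V$ is the sum of the $7$-dimensional representation and a trivial one, so it is not symplectic. Hence the pair is the standard $(Spin(N),G_2)$ with $7\le N\le10$. Restricting $q$ to $Spin(9)$ or $Spin(7)$ and using Lemma \ref{G2}, we get $N\le8$ and $k=2$.

  \emph{Case 2: $G=Sp(n)$ or $Spin(N)$, and $p=2$.} For $Sp(n)$, Lemma \ref{congruence} shows that $H$ has the same type as $G$, which is impossible. Let $G=Spin(N)$. The space $G/H$ is a retract of $G$, hence an H-space. By Adams' theorem \cite{A1} it is not a sphere of dimension greater than $7$. Lemmas \ref{congruence} and \ref{list} then show that $N\le10$ and $6\in\T$.

  Since $H$ has a nontrivial real representation of dimension at most $10$ and $H\ne G$, it is $G_2$, $Spin(7)$, $Spin(8)$, or $Spin(9)$. The third is excluded by its repeated entry $4$, and the fourth gives $G/H=S^9$. In the first two cases $q$ restricts to an $A_2$-projection for $(Spin(7),G_2)$ or, up to triality, for the standard pair $(Spin(8),Spin(7))$. This contradicts Lemma \ref{minimal}.

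  \emph{Case 3: $G$ is exceptional.} We use Lemma \ref{list} (1) and the known homotopy groups and cohomology of the exceptional groups \cite{M1,M2}. The map $\iota$ is injective on $p$-local homotopy groups. For $p=2$ this fails for every pair in the list:
  \begin{itemize}
    \item $\pi_4(SU(2))=\Z/2$, while $\pi_4(G)=0$;
    \item $\pi_8(G_2)=\pi_8(F_4)=\Z/2$, while $\pi_8(E_6)=\pi_8(E_7)=0$;
    \item $\pi_{14}(G_2)=\Z/8\oplus\Z/2$, while $\pi_{14}(F_4)=\Z/2$.
  \end{itemize}
  It also fails for $G=G_2$ and $p=3,5$, since $\pi_{10}(SU(2))=\Z/p$ and $\pi_{10}(G_2)=0$.

  In all remaining cases the generator $x$ of $H^3(G;\F_p)$ satisfies $\mathcal P^1x\ne0$. As $x$ is in the image of $q^*$, there is a nonzero primitive class of degree $2p+1$ in $H^*(H;\F_p)$. So either $H=F_4$ and $p\le11$, or $H=G_2$ and $p=5$. In the first case, restriction to $E_6$ contradicts Lemma \ref{minimal}. In the second, consider the standard subgroups $G_2\subset Spin(9)\subset F_4\subset G$, whose inclusions are isomorphisms on $\pi_3$. The restriction $u\colon G_2\to H$ of $q$ is an H-map and an isomorphism on $H^3$. It is an equivalence because $H^*(G_2;\F_5)$ is generated by a class of degree $3$ and its image under $\mathcal P^1$. Then $u^{-1}\circ q\vert_{Spin(9)}$ contradicts Lemma \ref{G2}.
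\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  By (P2), condition (2) implies (1). By Lemma \ref{list} and Propositions \ref{top}, \ref{classical}, \ref{E6}, and \ref{small}, condition (1) implies (3).

  Assume (3). The exceptional case is Proposition \ref{five}, so let $p\ge c_k$. If $l=h$, then $c_k=(k-1)h+l$ and Proposition \ref{sufficient} (1) applies. It also applies to $(Spin(7),G_2)$, since a prime $p\ge6k-4$ is at least $6k-1$. By Lemma \ref{list} the remaining pairs are Harris pairs, for which we use Proposition \ref{sufficient} (2). This proves (2).

  Finally, let $(G,H)$ be a Harris pair satisfying (3). Define $\mu$ using $C=(1-\sigma_*)\Pi(G)$, or $C=\pi_7(G)$ in the exceptional case, and let $q$ be the first component of $\mu^{-1}$. Then $q$ is an $A_k$-projection, and it remains to identify it with the Harris projection. Both $q$ and $q\circ\sigma$ are H-maps which restrict to the identity of $H$ and kill $C$. So they agree after composition with $\mu$, and $q\circ\sigma\simeq q$. For the quotient map $\pi\colon G\to G/H$ we get
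  $$q\circ\theta\circ\pi\simeq q\cdot(q\circ\sigma)^{-1}\simeq*.$$
  Since $\pi$ has a right homotopy inverse, $q\circ\theta\simeq*$. Hence $q\circ(\iota\cdot\theta)$ is homotopic to the first projection of $H\times G/H$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
  Let $q$ be a projection which is an H-map, and write $q_*\theta=-a\beta$. Then $q\circ(\iota\cdot\theta_a)$ is homotopic to the first projection, so $q\simeq q_a$.

  The two bounds in the theorem are $c_k$ and $(k-1)h+l$. Since $\sigma_*\theta=-\theta$, their sufficiency follows from Proposition \ref{sufficient}, and $p\ge c_k$ is necessary by Theorem \ref{main}. It remains to exclude that $q_a$ is an $A_k$-map when $a$ is a unit and $c_k\le p<2(k-1)(n-1)+n$.

  Suppose it is, and use the notation of \eqref{Euler}. Write $\phi(p_{n/2})\equiv p_{n/2}+\alpha e\bmod D^2$. This class vanishes on $\bar\theta_a$, because $q_a\circ\theta_a\simeq*$. The class $p_{n/2}$ is $\sigma$-invariant, so it vanishes on $\bar\theta$, and it is nonzero on $\bar\beta$. Thus it is nonzero on $\bar\theta_a$, and $\partial p_{n/2}=-\alpha\ne0$.

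  Since $p+1>(k-1)h$, we have $f\in D^k$, and so $\gamma_{N-i}\in D^{k-1}$ for $1\le i<n$ by \eqref{Newton}. For $i>n/2$ we have $\partial p_i\in D$. Hence, modulo $D^k$, the part of \eqref{Euler} that is even in $e$ equals $\pm\alpha\gamma_{N-n/2}$. As $N-n/2\le(k-1)(n-1)$, it contains a monomial of length at most $k-1$. This contradicts \eqref{derivative}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Ck}]
  By Theorem \ref{main}, there is an $A_k$-projection if and only if $p>kh$. If $p>kh$, then $G$ is a Sugawara $C_k$-space by \cite[Theorem 1.2]{HKT}, and every Sugawara $C_k$-space is a Williams $C_k$-space. By McGibbon \cite{Mc} and Saumell \cite{Sa} (see \cite[Theorem 1.1]{HKT}), if $G$ is a Williams $C_k$-space, then $p>kh$ or, up to local isomorphism, $(G,p)=(Sp(2),3)$ or $(G_2,5)$. In these two cases $H$ would be locally $SU(2)$. They admit no projection, since $\pi_{2p}(SU(2))=\Z/p$ and $\pi_{2p}(G)=0$.
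\end{proof}

\end{document}
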